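\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Excited states of the logarithmic Schr\"odinger equation]
{Orbital instability of radial excited states for the logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the radial standing waves with $k\ge1$ nodes of
\[
i\partial_tu+\Delta u+u\log|u|^2=0,\qquad (t,x)\in\R\times\R^N,\quad N\ge2.
\]
We prove that they are linearly and orbitally unstable if $k=1$ or $k\ge N-1$. Thus the Gausson is the only stable radial standing wave in $\R^3$. In every dimension, the first excited state is unstable, and so are all but at most $N-2$ of the others. The growing modes have angular degree two. For one node we find them by reflection across the nodal sphere, and for several nodes by logarithmic Sobolev inequalities on the nodal domains. Nonlinear instability, which holds already in $L^2$, follows from an energy estimate that reduces the dynamics to finitely many coordinates.
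\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the logarithmic Schr\"odinger equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u+u\log|u|^2=0,\qquad (t,x)\in\R\times\R^N,\quad N\ge2,
\end{equation}
proposed by Bia{\l}ynicki-Birula and Mycielski \cite{BM76,BM79} as a model of nonlinear wave mechanics. We ask which of its radial standing waves are stable.

The positive standing wave is well understood. Its profile is the Gausson $\phi_0(x)=e^{(N-|x|^2)/2}$; see \cite{DMS,T16} for uniqueness. Its orbital stability is due to Cazenave \cite{C83} for radial data and to Ardila \cite{A16} for general data. There are also infinitely many excited states \cite{DMS}. Shuai \cite{S19} constructed radial ones with any prescribed number of nodes, and Liu, Sun and Zou \cite{LSZ} recently showed that this number determines the profile up to sign. We know of no published proof that any of them is unstable. The closest instability results for logarithmic equations concern positive profiles of modified models: Carles and Su \cite{CS22} treat a repulsive harmonic potential, and Ardila \cite{A26} the nonlinearity $|x|^{-1}u\log|u|^2$.

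Equation \eqref{NLS} is the limit, as $p\downarrow1$, of the rescaled equation with nonlinearity $|u|^{p-1}u$. For power nonlinearities, the index criteria of Jones \cite{J88} and Grillakis \cite{G88} give growing modes for nodal standing waves in the mass-supercritical range. For the expected instability of excited states at smaller powers, see Chang, Gustafson, Nakanishi and Tsai \cite[Section~4]{CGNT} and Cuccagna \cite{Cu09}. Georgiev and Ohta \cite{GO12} proved that linear instability implies nonlinear instability for a class of $C^1$ nonlinearities, which does not contain the logarithm.

The energy space and the energy of \eqref{NLS} are
\begin{gather*}
W=\{u\in H^1(\R^N):|u|^2\log|u|^2\in L^1(\R^N)\},\\
E(u)=\frac12\int_{\R^N}\bigl(|\nabla u|^2+|u|^2-|u|^2\log|u|^2\bigr)\,dx.
\end{gather*}
The space $W$ is the intersection of $H^1$ with an Orlicz space and carries the corresponding Banach norm. For every $u_0\in W$, equation \eqref{NLS} has a unique solution $u\in C(\R;W)\cap C^1(\R;W^*)$ with $u(0)=u_0$, and $E$ and the $L^2$ norm are conserved; see \cite{CH80} and \cite[Theorem~9.3.4]{C03}.

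If $u$ solves \eqref{NLS}, so does $e^{\omega/2}e^{i\omega t}u$ for every $\omega\in\R$. It is therefore enough to consider standing waves of frequency zero.

\begin{definition}
A radial bound state is a real radial function $\phi\in C^2(\R^N)\setminus\{0\}$ such that
\begin{equation}\label{SP}
-\Delta\phi=\phi\log\phi^2,\qquad \lim_{|x|\to\infty}\phi(x)=0.
\end{equation}
Its nodes are its zeros as a function of $r=|x|\in(0,\infty)$.
\end{definition}

The linearization of \eqref{NLS} at $\phi$, for $u=\phi+h_1+ih_2$, is
\begin{equation}\label{Lin}
\partial_t\binom{h_1}{h_2}=\mathcal A\binom{h_1}{h_2},\qquad
\mathcal A=\begin{pmatrix}0&H\\2-H&0\end{pmatrix},\qquad H=-\Delta-\log\phi^2.
\end{equation}
The operator $H$ is self-adjoint and has discrete spectrum (Appendix~\ref{app}). Each eigenvalue $\mu$ of $H$ gives the eigenvalues $\pm\sqrt{\mu(2-\mu)}$ of $\mathcal A$. Hence $\mathcal A$ has a growing mode exactly when $H$ has an eigenvalue in $(0,2)$.

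\begin{definition}
A radial bound state $\phi$ is linearly unstable if $H$ has an eigenvalue in $(0,2)$. It is orbitally stable if the solutions of \eqref{NLS} satisfy
\[
\sup_{t\in\R}\ \inf_{\theta\in\R,\ y\in\R^N}\|u(t)-e^{i\theta}\phi(\cdot-y)\|_W\to0
\quad\text{as }\|u(0)-\phi\|_W\to0,
\]
and orbitally unstable if they do not.
\end{definition}

Our first result provides the growing modes.

\begin{theorem}\label{th1}
Let $N\ge2$, and let $\phi$ be a radial bound state with $k$ nodes, where $k=1$ or $k\ge N-1$. Then $H$ has an eigenvalue in $(0,2)$ in the sector of spherical harmonics of degree two. In particular, $\mathcal A$ has a positive eigenvalue of multiplicity at least $(N-1)(N+2)/2$.
\end{theorem}

The proof starts from the identities $H\partial_j\phi=2\partial_j\phi$ and $H(x_j\phi+\partial_j\phi)=0$. For an excited state they place an eigenvalue of angular degree one at each endpoint of $(0,2)$. To reach the interior, we multiply eigenfunctions by coordinates, as in the method of Payne, P\'olya and Weinberger \cite{PPW}. For $k=1$, a virial identity reduces the problem to the sign of a principal value integral across the nodal sphere. We determine this sign by comparing the solution with its reflection in that sphere. For $k\ge2$, we show that the absence of growing modes would force $\|\phi\|_{L^2}^2\le2^N\|\phi_0\|_{L^2}^2$, and that $k+1\ge N$ nodal domains carry more mass than this.

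Our second result passes to the nonlinear equation, with no restriction on $N$ or $k$.

\begin{theorem}\label{th2}
Let $\phi$ be a radial bound state, and let $\psi$ be a real eigenfunction of $H$ with eigenvalue $\mu\in(0,2)$. There are $\rho,C>0$ such that, for all small $\varepsilon>0$, the solution of \eqref{NLS} with $u(0)=\phi+\varepsilon\psi\in W$ satisfies
\[
\inf_{\theta\in\R,\ y\in\R^N}\|u(t_\varepsilon)-e^{i\theta}\phi(\cdot-y)\|_{L^2}\ge\rho
\]
at some time $0<t_\varepsilon\le C|\log\varepsilon|$. In particular, $\phi$ is orbitally unstable.
\end{theorem}

The nonlinearity is not differentiable at $u=0$, which matters both at infinity and on the nodal spheres. We use an ejection argument, in the sense of Nakanishi and Schlag \cite{NS12}. From Ardila \cite[Section~6]{A26} we take the scaling argument for the logarithmic remainder, and the use of data with energy below $E(\phi)$ to control the perturbation. The estimates there rely on a positive profile with an exponential lower bound. Here a compactness argument shows instead that finitely many eigenmodes of $H$ control the whole perturbation.

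Together, the two theorems classify the stable radial states in the physical dimensions.

\begin{corollary}\label{cor}
For $N\le3$, the only orbitally stable radial bound states are $\pm\phi_0$. For every $N\ge2$, the radial bound states with one node, or with at least $N-1$ nodes, are orbitally unstable.
\end{corollary}

\begin{remark}
Theorem~\ref{th1} does not cover $2\le k\le N-2$, a range that is nonempty when $N\ge4$. Remark~\ref{large} removes about half of it for large $N$. We do not settle the remaining cases. By Theorem~\ref{th2}, it would suffice to find an eigenvalue of $H$ in $(0,2)$.
\end{remark}

Section~\ref{pre} collects decay estimates, integral identities and entropy inequalities. Theorem~\ref{th1} is proved in Section~\ref{one} for one node and in Section~\ref{many} for several nodes. Section~\ref{non} contains the proofs of Theorem~\ref{th2} and Corollary~\ref{cor}. The basic properties of $H$ are established in Appendix~\ref{app}.

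\subsection*{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$. Integrals without limits are taken over the whole space, and primes on radial functions are derivatives in $r$. We set
\begin{gather*}
g(z)=z\log|z|^2,\qquad G(z)=\tfrac12\bigl(|z|^2\log|z|^2-|z|^2\bigr),\qquad V=-\log\phi^2,\\
M=\|\phi\|^2,\qquad q=\frac1M\int r^2\phi^2,\qquad M_*=\|\phi_0\|^2=e^N\pi^{N/2}.
\end{gather*}

\section{Preliminaries}\label{pre}

We first record the behavior of radial bound states that justifies the integrations by parts below. Sharper asymptotics can be found in \cite{LSZ}.

\begin{lemma}\label{decay}
A radial bound state has finitely many nodes, all simple, and $\phi(0)\ne0$. As $r\to\infty$, we have $|\phi|+|\phi'|+|\phi''|=O(e^{-Kr})$ for every $K>0$, and $V=O(r^2)$. Moreover,
\begin{equation}\label{Poh}
\|\nabla\phi\|^2=\frac N2M,\qquad \int r^2\phi'^2=\frac{N+2}{6}(N+q)M.
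\end{equation}
\end{lemma}

\begin{proof}
Outside a large ball $V\ge K^2$, so the maximum principle gives $|\phi|\le C_Ke^{-Kr}$. Interior gradient estimates and the equation give the decay of $\phi'$ and $\phi''$. The function $\mathcal E=\phi'^2+2G(\phi)$ satisfies
\begin{equation}\label{Ham}
\mathcal E'=-\frac{2(N-1)}r\phi'^2,\qquad \mathcal E(\infty)=0.
\end{equation}
Thus $\mathcal E(0)>0$ and $\phi(0)\neq0$. Since $g$ is locally log-Lipschitz, Osgood's uniqueness theorem excludes double zeros. Where $|\phi|<1$, the equation excludes positive maxima and negative minima. Hence there are finitely many nodes.

We may suppose that $0<\phi<1$ for large $r$. There $r^{N-1}\phi'$ increases to zero, so $\phi'<0<\phi''$, and \eqref{Ham} gives $\mathcal E\le2(N-1)r^{-1}|\phi'|\phi$. Dividing by $\phi^2$, we get $(V'/2)^2\le V+1+V'/2$ for large $r$. So $V'\le4\sqrt{V+1}$, and $V=O(r^2)$.

For $s\in\{0,2\}$, multiply \eqref{Ham} by $r^{s+1}$ and \eqref{SP} by $r^s\phi$, and integrate over $\R^N$. This yields
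\[
(N+s)\int r^s\mathcal E=2(N-1)\int r^s\phi'^2,\qquad
\int r^s\phi^2\log\phi^2=\int r^s\phi'^2-\frac12\int\phi^2\Delta r^s.
\]
Eliminating the logarithmic term gives \eqref{Poh}.
\end{proof}

We shall use two classical inequalities for real functions with $\|f\|=1$. The logarithmic Sobolev inequality \cite[Theorem~8.14]{LL} states that, for $f\in H^1(\R^d)$, $d\ge1$ and $\tau>0$,
\begin{equation}\label{LS}
\int f^2\log f^2\le\tau\|\nabla f\|^2-d\Bigl(1+\frac12\log(\pi\tau)\Bigr).
\end{equation}
Gaussians maximize entropy at given second moment, that is, on $\R^N$,
\begin{equation}\label{Gibbs}
-\int f^2\log f^2\le\frac N2\log\Bigl(\frac{2\pi e}{N}\int r^2f^2\Bigr).
\end{equation}

\section{Bound states with one node}\label{one}

In this section we prove the following case of Theorem~\ref{th1}. We denote by $H_\ell$ the restriction of $H$ to the sector of angular degree $\ell$.

\begin{proposition}\label{pr1}
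If $N\ge2$ and $\phi$ has exactly one node, then the lowest eigenvalue of $H_2$ lies in $(0,2)$.
\end{proposition}

Let $R$ be the node, and choose the sign of $\phi$ so that $\phi'(R)>0$. Set
\[
v=r^{\frac{N-1}2}\phi,\qquad a(r)=r-\frac{N-1}{2r},\qquad
\chi=r^{\frac{N-1}2}(\phi'+r\phi)=v'+av.
\]
At the origin, $\chi=O(r^{(N+1)/2})$ and $\chi'=O(r^{(N-1)/2})$. By Lemma~\ref{ker},
\begin{equation}\label{ODE}
v''=(U_0-\log v^2)v,\qquad \chi''=(U_1-\log v^2)\chi,
\end{equation}
where
\[
U_j=(N-1)\Bigl(\frac{\sigma_j}{2r^2}+\log r\Bigr),\qquad
\sigma_0=\frac{N-3}2,\quad\sigma_1=\frac{N+1}2.
\]
For $r\ne R$, let $y=v'/v$ and $\beta=\chi/v=y+a$. Then \eqref{ODE} gives
\begin{equation}\label{beta}
\beta''+2y\beta'=\frac{N-1}{r^2}\beta.
\end{equation}

\begin{lemma}\label{sturm}
We have $\chi>0$ on $(0,\infty)$. For $r\ne R$, we have $\beta'<0$ and $y'<-1$.
\end{lemma}

\begin{proof}
The Wronskian $J=\chi v'-\chi'v$ vanishes at $0$ and at $\infty$, and $J'=-(N-1)r^{-2}v\chi$. Since $\chi(R)=v'(R)>0$, any zeros of $\chi$ are simple. If there were one, some nodal interval $(r_1,r_2)$ of $\chi$ would not contain $R$. Changing signs so that $v,\chi>0$ there, we would get $J(r_1)\le0\le J(r_2)$ and $J'<0$, which is impossible.

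Thus $\chi>0$. It follows that $J$ increases on $(0,R)$ and decreases on $(R,\infty)$, so $J>0$. Finally, $\beta'=-J/v^2$ and $a'>1$.
\end{proof}

We now compare the two sides of the node. For $0<s<R$, put $r_\pm=R\pm s$ and
\[
v_\pm(s)=|v(r_\pm)|,\quad \chi_\pm(s)=\chi(r_\pm),\quad
y_\pm(s)=\pm y(r_\pm),\quad \beta_\pm(s)=\pm\beta(r_\pm).
\]
With primes denoting derivatives in $s$, we have $y_\pm=v_\pm'/v_\pm$, $y_\pm'<-1$ and $\beta_\pm=\chi_\pm/v_\pm>0$.

\begin{lemma}\label{refl}
We have $v_+>v_-$ on $(0,R)$, and $a(R)>0$.
\end{lemma}

\begin{proof}
Let $\delta_j(s)=U_j(r_+)-U_j(r_-)$. Then $\delta_j(0)=0$ and
\begin{equation}\label{delta}
\delta_j'(s)=\frac{2(N-1)R}{R^2-s^2}\Bigl(1-\sigma_j\frac{R^2+3s^2}{(R^2-s^2)^2}\Bigr).
\end{equation}
The last fraction is strictly increasing. Hence there is $s_0\in[0,R]$ such that $\delta_0'>0$ on $(0,s_0)$ and $\delta_0'<0$ on $(s_0,R)$.

Set $\eta=\log(v_+/v_-)$ and $\zeta=\eta'=y_+-y_-$. By \eqref{ODE},
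\begin{equation}\label{eta}
(v_+v_-\zeta)'=(\delta_0-2\eta)v_+v_-.
\end{equation}
As $s\to0$, both $\eta$ and $v_+v_-\zeta$ tend to zero, and $v_+v_-\sim v'(R)^2s^2$. By analyticity, $\delta_0\sim cs^n$ for some $c\ne0$ and $n\ge1$. Integration of \eqref{eta} gives $|\zeta(s)|\le Cs\bigl(s^n+\sup_{(0,s]}|\eta|\bigr)$. Therefore $\eta=O(s^{n+2})$, and then $\zeta\sim cs^{n+1}/(n+3)$. So $\zeta(0+)=0$, and $\zeta$ has the sign of $\delta_0'$ near zero. At the other endpoint, $y_-\sim-(N-1)/(2r_-)$, so $\zeta(R-)=+\infty$.

Divide \eqref{eta} by $v_+v_-$ and differentiate:
\[
\zeta''+(y_++y_-)\zeta'-b\zeta=\delta_0',\qquad b=-y_+'-y_-'-2>0.
\]
Thus $\zeta$ has no positive local maximum in $(0,s_0)$ and no negative local minimum in $(s_0,R)$. If $s_0=0$, the behavior at the endpoints would produce a negative minimum. So $s_0>0$, and $\zeta$ is positive near zero. It then stays positive up to $s_0$, and nonnegative afterwards. This proves $\eta>0$.

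Next let $K=\chi_+'\chi_--\chi_+\chi_-'$. Since $v(R)=v''(R)=0$, we have $\chi'(R)=a(R)\chi(R)$. Hence
\[
K(0)=2a(R)\chi(R)^2,\qquad K(R-)=0,\qquad K'=(\delta_1-2\eta)\chi_+\chi_-.
\]
If $a(R)\le0$, then $R^2<\sigma_1$, and \eqref{delta} gives $\delta_1<0$. Then $K'<0$ and $K(0)>0$, a contradiction.
\end{proof}

To compare $\beta_+$ with $\beta_-$, we need to bound the rate at which $\beta$ decreases outside the node.

\begin{lemma}\label{kappa}
For $r=R+s$ with $s>0$, we have $-s\beta'(r)\le\beta(r)$.
\end{lemma}

\begin{proof}
Define
\[
\kappa=-\frac{s\beta'}{\beta}=\frac{sJ}{v\chi},\qquad F=1-sy-\frac{(N-1)s^2}{2r^2}.
\]
Then $\kappa\to1$ and $F\to0$ as $s\to0$. Equation \eqref{beta} becomes
\begin{equation}\label{ric}
s\kappa'=(\kappa-1)\Bigl(\kappa+\frac{(N-1)s^2}{r^2}\Bigr)+2\kappa F.
\end{equation}
Since $a$ is concave and $a(R)>0$, we have $a(r)>sa'(r)$. Using $y=\beta-a$ and $2a'=2+(N-1)r^{-2}$, we obtain
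\begin{equation}\label{Fp}
F'=(\kappa-1)\beta+a+sa'-\frac{(N-1)s}{r^2}+\frac{(N-1)s^2}{r^3}>(\kappa-1)\beta+2s.
\end{equation}

Suppose that $\{\kappa>1\}$ has a component $(s_1,s_2)$. Then $F(s_1)\ge0$. This is clear if $s_1=0$; otherwise it follows from \eqref{ric}, since $\kappa(s_1)=1$ and $\kappa'(s_1)\ge0$. By \eqref{Fp}, $F>0$ on $(s_1,s_2)$, so $s\kappa'>\kappa(\kappa-1)$ there. Hence $s_2=\infty$ and $\bigl(\log(1-1/\kappa)\bigr)'>1/s$ for $s>s_1$. This is impossible, because $\log(1-1/\kappa)<0$.
\end{proof}

\begin{lemma}\label{bcomp}
We have $\beta_+\ge\beta_-$ on $(0,R)$.
\end{lemma}

\begin{proof}
With $\zeta=y_+-y_-$ as above, set
\begin{equation}\label{D}
D=\beta_+-\beta_-=\zeta+a(r_+)+a(r_-)=\zeta+2a(R)-\frac{(N-1)s^2}{R\,r_+r_-}.
\end{equation}
Then $D(0+)=2a(R)>0$. Also $D(R-)=\beta(2R)>0$, since $\beta(0+)=0$.

Suppose that $D$ has a negative minimum at some $s\in(0,R)$. At this point $\beta_+<\beta_-$ and $\beta_+'=\beta_-'=-B$, where $0<B\le\beta_+/s$ by Lemmas~\ref{sturm} and~\ref{kappa}. Moreover, \eqref{D} gives $\zeta<(N-1)s^2/(R\,r_+r_-)$. By \eqref{beta},
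\[
D''=2B\zeta+(N-1)\Bigl(\frac{\beta_+}{r_+^2}-\frac{\beta_-}{r_-^2}\Bigr)
<(N-1)\beta_+\Bigl(\frac{2s}{R\,r_+r_-}-\frac{4Rs}{(r_+r_-)^2}\Bigr).
\]
The right-hand side is negative because $r_+r_-<R^2$. This cannot happen at a minimum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr1}]
The positive function $\chi$ represents an eigenfunction of $H_1$ with eigenvalue zero. Hence $H_1\ge0$, and the lowest eigenvalue of $H_2=H_1+(N+1)r^{-2}$ is positive.

For the upper bound we use the trial function $r\chi$, which corresponds to $x_2(x_1\phi+\partial_1\phi)$. By \eqref{ODE} and integration by parts, its Rayleigh quotient for $H_2$ is
\begin{equation}\label{Ray}
(N+2)\int_0^\infty\chi^2\,dr\Big/\int_0^\infty r^2\chi^2\,dr.
\end{equation}
Let $\mathcal V=U_1-\log v^2$ and $T=\int_0^\infty\bigl(\chi'^2+\frac{N^2-1}{4r^2}\chi^2\bigr)dr$. For $r\ne R$, the relation $y=\beta-a$ gives $r\mathcal V'=2r^2-\frac{N^2-1}{2r^2}-2r\beta$. Therefore
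\[
\frac12\bigl[r(\chi'^2-\mathcal V\chi^2)+\chi\chi'\bigr]'
=\chi'^2+\frac{N^2-1}{4r^2}\chi^2-r^2\chi^2+r\beta\chi^2.
\]
Integrate over $\{|r-R|>\varepsilon\}$ and let $\varepsilon\to0$. The boundary terms vanish at $0$ and $\infty$. Those at $R\pm\varepsilon$ cancel in the limit, since $\chi\in C^1$ and $v_+(\varepsilon)/v_-(\varepsilon)\to1$. We find
\[
\int_0^\infty r^2\chi^2\,dr-T
=\int_0^R\bigl(r_+\beta_+^3v_+^2-r_-\beta_-^3v_-^2\bigr)\,ds+\int_{2R}^\infty r\beta\chi^2\,dr>0,
\]
by Lemmas~\ref{refl} and~\ref{bcomp}. On the other hand,
\[
0\le\int_0^\infty\Bigl(\chi'+\Bigl(r-\frac{N+1}{2r}\Bigr)\chi\Bigr)^2dr
=T+\int_0^\infty r^2\chi^2\,dr-(N+2)\int_0^\infty\chi^2\,dr.
\]
Adding the two inequalities shows that the quotient \eqref{Ray} is less than $2$.
\end{proof}

\section{Bound states with several nodes}\label{many}

We first give an instability criterion in terms of the second moment and the mass. We then verify it by estimating the mass of each nodal domain.

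\begin{lemma}\label{crit}
If $H_2$ has no eigenvalue in $(0,2)$, then $q\le2N$ and $M\le2^NM_*$.
\end{lemma}

\begin{proof}
The function $f=x_1x_2\phi\in D(H)$ has angular degree two, and $Hf=-4x_1x_2\phi'/r$. The spherical mean of $x_1^2x_2^2$ is $r^4/(N(N+2))$. By the spectral theorem and \eqref{Poh},
\[
0\le\|Hf\|^2-2(Hf,f)=\frac{16}{N(N+2)}\int r^2\phi'^2-\frac4N\,qM=\frac{4M}{3N}(2N-q).
\]
Next, $\int\phi^2\log\phi^2=\|\nabla\phi\|^2=NM/2$. So \eqref{Gibbs}, applied to $\phi/\sqrt M$, gives $M\le M_*(2q/N)^{N/2}\le2^NM_*$.
\end{proof}

Let $\Omega_0,\dots,\Omega_k$ be the nodal domains of $\phi$, numbered so that the masses $M_j=\int_{\Omega_j}\phi^2$ are nondecreasing. Set $f_j=M_j^{-1/2}\phi\mathbf 1_{\Omega_j}$. Testing \eqref{SP} with $f_j$ gives
\begin{equation}\label{Neh}
\log M_j=\|\nabla f_j\|^2-\int f_j^2\log f_j^2.
\end{equation}
In particular, $M_j\ge M_*$, by \eqref{LS} with $\tau=1$.

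The $f_j$ are radial and supported in nonoverlapping sets. For a radial Schr\"odinger operator with radial eigenvalues $e_0<e_1<\cdots$, the min--max principle therefore shows that
\begin{equation}\label{mm}
\text{among any $j+1$ of the $f_i$, one has Rayleigh quotient at least $e_j$.}
\end{equation}

\begin{lemma}\label{mass}
If $N\ge3$, then for $0\le j\le k$,
\[
\frac{M_j}{M_*}\ge\frac{2.2}{\sqrt N}\Bigl(\frac{N+2j-1}{N}\Bigr)^{N-1}.
\]
\end{lemma}

\begin{proof}
Let $S=2\pi^{N/2}/\Gamma(N/2)$ and $v_i=S^{1/2}r^{(N-1)/2}f_i$, extended by zero to $\R$. Then $v_i$ has norm one in $L^2(\R)$, and
\[
\int_\R v_i'^2\,dr=\|\nabla f_i\|^2-\frac{(N-1)(N-3)}4\int\frac{f_i^2}{r^2}\le\|\nabla f_i\|^2.
\]
Apply \eqref{LS} to $v_i$, with $d=1$ and $\tau=1/N$. Together with \eqref{Neh}, this gives
\[
\log M_i\ge\log\bigl(eS\sqrt{\pi/N}\bigr)+(N-1)\Bigl(\frac1N\|\nabla f_i\|^2+\int f_i^2\log r\Bigr).
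\]
For every $b>0$ we have $\log r\ge1+\log b-b/r$. So the last bracket is at least
\begin{equation}\label{Cou}
1+\log b+\frac1N\Bigl(\|\nabla f_i\|^2-Nb\int\frac{f_i^2}r\Bigr).
\end{equation}
The radial eigenvalues of $-\Delta-\gamma/r$ are $e_j=-\gamma^2/(N+2j-1)^2$; see \cite{N79}. Put $n=N+2j-1$ and $b=n/\sqrt{2N}$. By \eqref{mm}, for some $i\le j$ the quantity \eqref{Cou} is at least $\frac12+\log b$. Since $M_j\ge M_i$,
\[
\frac{M_j}{M_*}\ge\frac{2\sqrt{\pi/N}}{\Gamma(N/2)}\Bigl(\frac{n^2}{2eN}\Bigr)^{\frac{N-1}2}
\ge\sqrt{\frac{2e}N}\,e^{-\frac1{6N}}\Bigl(\frac nN\Bigr)^{N-1}.
\]
Here we used Stirling's bound $\Gamma(x)\le\sqrt{2\pi}\,x^{x-1/2}e^{-x+1/(12x)}$. Finally, $\sqrt{2e}\,e^{-1/18}>2.2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By Proposition~\ref{pr1}, we may assume $k\ge\max\{2,N-1\}$. Suppose that $H_2$ has no eigenvalue in $(0,2)$, so that Lemma~\ref{crit} applies.

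For $N=3$, Lemma~\ref{mass} and $M_0\ge M_*$ give
\[
\frac M{M_*}\ge1+\frac{2.2}{\sqrt3}\Bigl(\frac{16}9+4\Bigr)>8.3>2^3.
\]
For $N=4$, the terms $j=2,3$ give $M/M_*\ge1.1\bigl((7/4)^3+(9/4)^3\bigr)>18>2^4$. For $N\ge5$, the term $j=N-1$ alone gives
\[
\frac M{M_*}\ge\frac{2.2}{\sqrt N}\,(2.4)^{N-1}=2^N\,\frac{1.1\,(1.2)^{N-1}}{\sqrt N}>2^N,
\]
since the last fraction exceeds $1$ at $N=5$ and increases from there. Each case contradicts Lemma~\ref{crit}.

For $N=2$, Lemma~\ref{crit} gives $q\le4$ and $M_j/M\ge1/4$ for all $j$. The radial eigenvalues of $-\Delta+r^2/4$ are $1,3,5,\dots$. By \eqref{mm}, the Rayleigh quotients of the $f_j$ for this operator are all at least $1$, the largest is at least $5$, and the next is at least $3$. Their average with weights $M_j/M$ is therefore at least $5/2$. By \eqref{Poh}, this average equals $1+q/4\le2$, a contradiction.

The multiplicity in the statement is the dimension of the space of spherical harmonics of degree two.
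\end{proof}

\begin{remark}\label{large}
The conclusion also holds if $N\ge4$ and $k\ge\frac{N+1}2+\log N$. Indeed, $(1+N^{-1}\log N)^{N-1}\ge\sqrt N$ for $N\ge4$, so Lemma~\ref{mass} gives $M_k>2^NM_*$.
\end{remark}

\section{Orbital instability}\label{non}

In this section $\phi$ is any radial bound state, and $P$ is the spectral projection of $H$ for $(-\infty,2]$. It has finite rank. We estimate the nonlinear remainder against eigenfunctions, show that $Ph$ controls perturbations $h$ of low energy, and then follow the evolution of $Ph$. Define
\[
\mathcal N(h)=g(\phi+h)-g(\phi)+Vh-2\RE h.
\]

\begin{lemma}[The nonlinear remainder]\label{rem}
For every eigenfunction $\psi$ of $H$,
\[
\int|\mathcal N(h)|\,|\psi|=o(\|h\|)\qquad\text{as }\|h\|\to0.
\]
\end{lemma}

\begin{proof}
As in \cite{A26}, we use scaling. Where $\phi\ne0$, we have $\mathcal N(h)=\phi\,n(h/\phi)$ with $n(z)=g(1+z)-2\RE z$. The function $n$ is continuous, $O(|z|^2)$ at zero and $O(|z|\log|z|)$ at infinity. Thus, for every $\tau>0$,
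\[
|\mathcal N(h)|\le C|h|\log\Bigl(1+\frac{|h|}{|\phi|}\Bigr)
\le C|h|\Bigl(\log\Bigl(1+\frac\tau{|\phi|}\Bigr)+\frac{|h|}\tau\Bigr).
\]
Consequently,
\[
\int|\mathcal N(h)|\,|\psi|\le C\|h\|\Bigl(\bigl\|\psi\log(1+\tau/|\phi|)\bigr\|+\tau^{-1}\|\psi\|_{L^\infty}\|h\|\Bigr).
\]
By Lemma~\ref{spec}, $\psi$ is bounded and $V\psi\in L^2$. So the first term in the bracket tends to zero with $\tau$, by dominated convergence. Take $\tau=\|h\|^{1/2}$.
\end{proof}

\begin{lemma}[Control by finitely many modes]\label{coer}
There are $\delta_0,C>0$ such that $\|h\|\le C\|Ph\|$ whenever $h\in W$, $\|h\|\le\delta_0$ and $E(\phi+h)\le E(\phi)$.
\end{lemma}

\begin{proof}
For $z\ne0$, the real Hessian of $G$ is at most $(\log|z|^2+2)I$, and its singularity is integrable along segments. Taylor's formula and \eqref{SP} therefore give
\begin{equation}\label{low}
2\bigl(E(\phi+h)-E(\phi)\bigr)\ge\|\nabla h\|^2-2\|h\|^2-2\int|h|^2\log(|\phi|+|h|).
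\end{equation}
Suppose the lemma fails. Then there are $h_n\ne0$ with $\|h_n\|\to0$ and $E(\phi+h_n)\le E(\phi)$, such that $f_n=h_n/\|h_n\|$ satisfies $Pf_n\to0$.

For $0<\tau\le1$, set $V_\tau=-2\log(|\phi|+\tau)$. These functions are bounded, and bounded below uniformly in $\tau$. We use
\[
|\phi|+|h|\le(|\phi|+\tau)(1+|h|/\tau),\qquad \log(1+t)\le\tfrac N2\,t^{2/N},
\]
and the Gagliardo--Nirenberg inequality $\int|f_n|^{2+2/N}\le C\|\nabla f_n\|$. Then \eqref{low} yields
\begin{equation}\label{fn}
\|\nabla f_n\|^2+\int V_\tau|f_n|^2\le2+C_\tau\|h_n\|^{2/N}\|\nabla f_n\|.
\end{equation}
The choice $\tau=1$ shows that $(f_n)$ is bounded in $H^1$, so the last term tends to zero for each $\tau$. Outside a ball depending on $\tau$ we have $V_\tau\ge-2\log(2\tau)$. Taking $\tau$ small, we see that $(|f_n|^2)$ is tight.

A subsequence therefore converges, weakly in $H^1$ and strongly in $L^2$, to some $f$ with $\|f\|=1$ and $Pf=0$. Let $n\to\infty$ in \eqref{fn}, and then $\tau\downarrow0$ by monotone convergence. We obtain $\|\nabla f\|^2+\int V|f|^2\le2$. This is impossible, because all eigenvalues of $H$ on $\ker P$ exceed $2$.
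\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Normalize $\|\psi\|=1$. By Lemma~\ref{spec}, $\psi\in W$. By \eqref{SP} and Lemma~\ref{rem},
\[
\frac d{d\varepsilon}E(\phi+\varepsilon\psi)=(\mu-2)\varepsilon-\int\mathcal N(\varepsilon\psi)\psi=(\mu-2)\varepsilon+o(\varepsilon).
\]
Thus, for small $\varepsilon>0$, the function $h(t)=u(t)-\phi$ satisfies $E(\phi+h(t))<E(\phi)$ for all $t$.

Regard $Z=\operatorname{ran}P$ as a real vector space on which $\mathcal A$ acts, and set $z=Ph$. If $\psi_j$ is a real eigenfunction with eigenvalue $\mu_j$, then $c_j=\int h\psi_j$ is of class $C^1$ and
\[
i\dot c_j=\mu_jc_j-2\RE c_j-\int\mathcal N(h)\psi_j.
\]
Lemmas~\ref{rem} and~\ref{coer} therefore give, uniformly in $\varepsilon$ and $t$,
\begin{equation}\label{zeq}
\dot z=\mathcal Az+\mathcal R,\qquad \|\mathcal R\|=o(\|z\|)\quad\text{as }\|h\|\to0.
\end{equation}

Write $Z=Z_+\oplus Z_0$. Here $Z_+$ is spanned by the eigenvectors of $\mathcal A$ with positive eigenvalues, which are semisimple by \eqref{Lin}. The space $Z_0$ is the complementary spectral subspace, on which the eigenvalues have nonpositive real part. Let $\lambda$ be the least positive eigenvalue. Choose an inner product on $Z$, with norm $|\cdot|$, for which $Z_+\perp Z_0$ and
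\[
\langle\mathcal Az_+,z_+\rangle\ge\lambda|z_+|^2,\qquad
\langle\mathcal Az_0,z_0\rangle\le\frac\lambda2|z_0|^2.
\]
The vector $(\psi,0)$ is a sum of two nonzero eigenvectors with eigenvalues $\pm\sqrt{\mu(2-\mu)}$, so its $Z_+$ component is nonzero. After multiplying the norm on $Z_0$ by a small constant, the Chetaev function $\Psi=|z_+|^2-|z_0|^2$ satisfies $\Psi(0)=c_0\varepsilon^2$ with $c_0>0$.

Fix $\delta\le\delta_0$ so small that $|\mathcal R|\le\frac\lambda4|z|$ whenever $\|h\|\le\delta$, and take $\varepsilon<\delta$. As long as $\|h\|\le\delta$, \eqref{zeq} gives
\[
\frac12\dot\Psi\ge\lambda|z_+|^2-\frac\lambda2|z_0|^2-\frac\lambda4|z|^2=\frac{3\lambda}4\Psi.
\]
Since $\Psi\le C\|h\|^2$, there is a first time $t_\varepsilon\le C|\log\varepsilon|$ at which $\|h\|=\delta$. At that time $\Psi>0$, and Lemma~\ref{coer} yields
\begin{equation}\label{exit}
|z_+(t_\varepsilon)|\ge c_1\delta,
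\end{equation}
where $c_1>0$ is independent of $\delta$ and $\varepsilon$.

It remains to bound the distance to the orbit. Let $\phi_{\theta,y}=e^{i\theta}\phi(\cdot-y)$ with $|\theta|\le\pi$, and suppose that $d=\|u(t_\varepsilon)-\phi_{\theta,y}\|\le\delta$. Then $\|\phi_{\theta,y}-\phi\|\le2\delta$. The map $(\theta,y)\mapsto\phi_{\theta,y}\in L^2$ is $C^1$ and has injective differential at the origin. Outside any neighborhood of the origin it stays away from $\phi$. Hence, for small $\delta$, we have $|\theta|+|y|\le C\delta$ and
\[
\phi_{\theta,y}-\phi=i\theta\phi-y\cdot\nabla\phi+o(\delta)\quad\text{in }L^2.
\]
By Lemma~\ref{ker}, $i\phi$ and $\partial_j\phi$ belong to $\ker\mathcal A\subset Z_0$. So \eqref{exit} gives $c_1\delta\le Cd+o(\delta)$. If $\delta$ is fixed small enough, then $d\ge c_1\delta/(2C)$. The theorem follows with $\rho=\min\{\delta,c_1\delta/(2C)\}$.
\end{proof}

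\begin{proof}[Proof of Corollary~\ref{cor}]
The instability statements follow from Theorems~\ref{th1} and~\ref{th2}, which cover every $k\ge1$ when $N\le3$. A radial bound state without nodes is $\pm\phi_0$ by Lemma~\ref{ker}, and $\phi_0$ is orbitally stable in $W$ by \cite{A16}.
\end{proof}

\appendix
\section{The linearized operator}\label{app}

Let $\phi$ be a radial bound state. By Lemma~\ref{decay}, $V$ is bounded below and tends to $+\infty$ at most quadratically. Its only singularities are logarithmic and lie on finitely many spheres. In particular, $e^{-r}V\in L^2$. We define $H$ by the closed form $\|\nabla f\|^2+\int V|f|^2$ on $\{f\in H^1:|V|^{1/2}f\in L^2\}$. Its domain contains every $f\in H^2$ with $Vf\in L^2$. It commutes with rotations, and on the sector of angular degree $\ell$ it acts as
\[
H_\ell=-\partial_r^2-\frac{N-1}r\partial_r+\frac{\ell(\ell+N-2)}{r^2}+V.
\]

\begin{lemma}\label{spec}
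The operator $H$ has compact resolvent. Every eigenfunction satisfies $|\psi|\le C_Ke^{-Kr}$ for all $K>0$. In particular, $V\psi\in L^2$ and $\psi\in H^2\cap W$.
\end{lemma}

\begin{proof}
Since $V\to\infty$, the form domain embeds compactly in $L^2$. If $H\psi=\mu\psi$, Kato's inequality gives
\[
|\psi|\le(-\Delta+K^2)^{-1}\bigl[(\mu+K^2-V)_+|\psi|\bigr].
\]
The factor $(\mu+K^2-V)_+$ is bounded and compactly supported. Finitely many applications of Young's inequality show that $\psi$ is bounded. The decay then follows from that of the resolvent kernel.
\end{proof}

\begin{lemma}\label{ker}
For $1\le j\le N$,
\[
H\phi=0,\qquad H\partial_j\phi=2\partial_j\phi,\qquad H(x_j\phi+\partial_j\phi)=0.
\]
If $\phi$ has no node, then $\phi=\pm\phi_0$.
\end{lemma}

\begin{proof}
The first identity is \eqref{SP}. The nodes are simple, so $g(\phi)\in H^1$, with gradient $(2-V)\nabla\phi$. Hence $\phi\in H^3$, and differentiating \eqref{SP} gives the second identity. The third follows from $H(x_j\phi)=-2\partial_j\phi$.

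If $\phi$ has no node, it is the ground state of $H$ and spans $\ker H$. The function $x_j\phi+\partial_j\phi$ is odd, so it must vanish. Thus $\phi=ce^{-r^2/2}$, and \eqref{SP} gives $c^2=e^N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A16} A. H. Ardila, \emph{Orbital stability of Gausson solutions to logarithmic Schr\"odinger equations}, Electron. J. Differential Equations (2016), No.~335, 1--9.

\bibitem{A26} A. H. Ardila, \emph{Orbital stability and instability of standing waves for an inhomogeneous logarithmic Schr\"odinger equation}, arXiv:2611.07167.

\bibitem{BM76} I. Bia{\l}ynicki-Birula and J. Mycielski, \emph{Nonlinear wave mechanics}, Ann. Physics 100 (1976), 62--93.

\bibitem{BM79} I. Bia{\l}ynicki-Birula and J. Mycielski, \emph{Gaussons: solitons of the logarithmic Schr\"odinger equation}, Phys. Scripta 20 (1979), 539--544.

\bibitem{CS22} R. Carles and C. Su, \emph{Nonuniqueness and nonlinear instability of Gaussons under repulsive harmonic potential}, Comm. Partial Differential Equations 47 (2022), 1176--1192.

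\bibitem{C83} T. Cazenave, \emph{Stable solutions of the logarithmic Schr\"odinger equation}, Nonlinear Anal. 7 (1983), 1127--1140.

\bibitem{C03} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.

\bibitem{CH80} T. Cazenave and A. Haraux, \emph{\'Equations d'\'evolution avec non lin\'earit\'e logarithmique}, Ann. Fac. Sci. Toulouse Math. 2 (1980), 21--51.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007), 1070--1111.

\bibitem{Cu09} S. Cuccagna, \emph{On instability of excited states of the nonlinear Schr\"odinger equation}, Phys. D 238 (2009), 38--54.

\bibitem{DMS} P. d'Avenia, E. Montefusco and M. Squassina, \emph{On the logarithmic Schr\"odinger equation}, Commun. Contemp. Math. 16 (2014), 1350032.

\bibitem{GO12} V. Georgiev and M. Ohta, \emph{Nonlinear instability of linearly unstable standing waves for nonlinear Schr\"odinger equations}, J. Math. Soc. Japan 64 (2012), 533--548.

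\bibitem{G88} M. Grillakis, \emph{Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations}, Comm. Pure Appl. Math. 41 (1988), 747--774.

\bibitem{J88} C. K. R. T. Jones, \emph{An instability mechanism for radially symmetric standing waves of a nonlinear Schr\"odinger equation}, J. Differential Equations 71 (1988), 34--62.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., AMS, 2001.

\bibitem{LSZ} T. Liu, X. Sun and W. Zou, \emph{Uniqueness of bound states to the logarithmic Schr\"odinger equation}, arXiv:2606.19077.

\bibitem{NS12} K. Nakanishi and W. Schlag, \emph{Global dynamics above the ground state energy for the cubic NLS equation in 3D}, Calc. Var. Partial Differential Equations 44 (2012), 1--45.

\bibitem{N79} M. M. Nieto, \emph{Hydrogen atom and relativistic pi-mesic atom in $N$-space dimensions}, Amer. J. Phys. 47 (1979), 1067--1072.

\bibitem{PPW} L. E. Payne, G. P\'olya and H. F. Weinberger, \emph{On the ratio of consecutive eigenvalues}, J. Math. and Phys. 35 (1956), 289--298.

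\bibitem{S19} W. Shuai, \emph{Multiple solutions for logarithmic Schr\"odinger equations}, Nonlinearity 32 (2019), 2201--2225.

\bibitem{T16} W. C. Troy, \emph{Uniqueness of positive ground state solutions of the logarithmic Schr\"odinger equation}, Arch. Ration. Mech. Anal. 222 (2016), 1581--1600.

\end{thebibliography}

\end{document}
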